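\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the reduction theorem for primitive IBIS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite permutation group is IBIS if its irredundant bases all have the same length. Lucchini, Morigi and Moscatiello proved that a primitive IBIS group is affine, almost simple or of diagonal type, and that the examples of diagonal type are exactly the groups $\PSL(2,2^f)\times\PSL(2,2^f)$ with $f\ge2$. We give a short proof of their theorem. It is based on the exchange property, needs no results on base sizes, and does not depend on the classification of the finite simple groups.
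\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set and $G\le\Sym(\Omega)$. A sequence of points $(\omega_1,\dots,\omega_t)$ is \emph{irredundant} if the pointwise stabilizers of its initial segments decrease strictly:
$$G>G_{\omega_1}>G_{\omega_1,\omega_2}>\dots>G_{\omega_1,\dots,\omega_t}.$$
It is an \emph{irredundant base} if the last group in this chain is trivial. One calls $G$ an \emph{IBIS group} if any two irredundant bases have the same length.

These groups were introduced by Cameron and Fon-Der-Flaass \cite{CF}, who showed that they are precisely the groups whose irredundant bases are the bases of a matroid. Examples include the Frobenius groups and the symmetric, alternating and affine general linear groups in their natural actions. The problem of classifying them is discussed in \cite[Section 4.14]{Cam}. For primitive groups, Lucchini, Morigi and Moscatiello obtained the following reduction, which is the starting point for the later work in \cite{Lee,LS,LM,MS}.

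\begin{thm}[{\cite[Theorem 1.1]{LMM}}]\label{thm:main}
A finite primitive IBIS group is of affine type, almost simple, or of diagonal type. A primitive group of diagonal type is IBIS if and only if it is $\PSL(2,2^f)\times\PSL(2,2^f)$, for some $f\ge2$, in its diagonal action of degree $2^f(2^{2f}-1)$.
\end{thm}

The proof in \cite{LMM} relies on the classification of the finite simple groups in several ways. It uses Fawcett's results on base sizes \cite{F1,F2}, generation theorems of Leemans and Liebeck \cite{LL} and of Guralnick and Kantor \cite{GK}, and the fact that every automorphism of a non-abelian simple group fixes a non-identity element. It also needs separate arguments for the diagonal groups built from $\Alt(5)$, $\Alt(7)$, $\PSL(2,q)$, $\PSL(3,q)$ and $\PSU(3,q)$.

The proof given here uses none of these results. Every group that has to be excluded is excluded by means of the exchange property (Lemma~\ref{lem:exchange}). In a diagonal group with socle $T^2$, this property forces each element of $T$ to have the same centralizer as its non-trivial powers, and that condition alone identifies $T$ (Proposition~\ref{prop:simple}). In a diagonal group with socle $T^k$ and $k\ge3$, any two non-commuting involutions of $T$ give a failure of the exchange property, whatever the top group is.

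Besides the O'Nan--Scott theorem, we quote only the theorems of Frobenius and Thompson on Frobenius groups, the odd order theorem, and Suzuki's 1959 theorem on groups with abelian centralizers of involutions. The last of these takes the place of the classification of the simple groups with all centralizers of non-identity elements abelian, which is used in \cite{LMM}. Some recognition theorem of this kind is unavoidable, since Theorem~\ref{thm:main} implies that classification (see the proof of Proposition~\ref{prop:example}).

Several ingredients come from earlier work. Lemma~\ref{lem:exchange} is the exchange axiom for the matroid of \cite{CF}; see also \cite[Lemma 2.1]{MS}. The comparison of an element with one of its powers is used in \cite{LMM} for twisted wreath products. Our use of Frobenius groups, the argument of Proposition~\ref{prop:example}, and the idea of detecting field automorphisms by matrices over $\mathbb F_2$ also follow \cite{LMM}. The hypothesis of Proposition~\ref{prop:simple} is a weakening of the condition defining Rebmann's F-groups \cite{Reb}. The pair of matrices $u,d$ in Proposition~\ref{prop:two} is used to construct bases in \cite[Section 3.1]{HR}, following \cite{FHLR}.

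\section{Preliminaries}

All groups are finite and act on the right. We need the O'Nan--Scott theorem only in the following form; see \cite{LPS} or \cite[Chapter 4]{DM}.

\begin{thm}\label{thm:ONS}
Let $G\le\Sym(\Omega)$ be primitive, and neither affine nor almost simple. Then its socle is $T^k$, with $T$ non-abelian simple and $k\ge2$, and one of the following holds.
\begin{enumerate}
\item \emph{Diagonal type:} the action is as described in Section~\ref{sec:diag}.
\item \emph{Product type:} $\Omega=\Gamma^m$ with $m\ge2$, and $S^m\le G\le\Sym(\Gamma)\wr\Sym(m)$ in the product action, where $S\le\Sym(\Gamma)$ is transitive, not regular, and isomorphic to a direct power of $T$.
\item \emph{Twisted wreath product type:} the socle is regular.
\end{enumerate}
\end{thm}

This form does not depend on the classification of the finite simple groups. The Schreier conjecture enters the full theorem only in the further analysis of groups with a regular socle, and we do not use that analysis.

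Recall that a transitive, non-regular permutation group is a \emph{Frobenius group} if the stabilizer of any two distinct points is trivial.

\begin{thm}[{Frobenius, Thompson; see \cite[8.5.5 and 10.5.6]{Rob}}]\label{thm:frob}
A Frobenius group has a non-trivial nilpotent normal subgroup. In particular, its socle is not a direct product of non-abelian simple groups.
\end{thm}

The hypothesis that a group is IBIS will be used only through the next lemma.

\begin{lemma}\label{lem:exchange}
Let $G\le\Sym(\Omega)$ be IBIS, let $K$ be the pointwise stabilizer of a subset of $\Omega$, and let $\beta,\gamma\in\Omega$. If $K_\beta\le K_\gamma<K$, then $K_\beta=K_\gamma$.
\end{lemma}

\begin{proof}
By discarding redundant points, write $K$ as the stabilizer of an irredundant sequence $\Sigma$. If $K_\beta<K_\gamma<K$, then $(\Sigma,\beta)$ and $(\Sigma,\gamma,\beta)$ are irredundant, and both have stabilizer $K_\beta$. Appending the same irredundant base of $K_\beta$ to each, we obtain irredundant bases of $G$ of different lengths.
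\end{proof}

\begin{lemma}\label{lem:power}
Let $R$ be a group, let $G\le\Sym(R)$ be IBIS, and put $H=G_1$. Suppose that each element of $H$ is an automorphism or an anti-automorphism of $R$, and that $1$ is the only fixed point of $H$. Then $H_x=H_y$ whenever $x\in R$ and $1\ne y\in\langle x\rangle$.
\end{lemma}

\begin{proof}
An automorphism or anti-automorphism that fixes $x$ fixes its powers. So $H_x\le H_y<H$, and Lemma~\ref{lem:exchange} applies.
\end{proof}

\subsection{Results on non-abelian simple groups}

By the odd order theorem \cite{FT}, a non-abelian simple group contains involutions. They generate the group, so they do not all commute. We also need the case of simple groups in the main theorem of \cite{Suz}.

\begin{thm}[Suzuki]\label{thm:suzuki}
Let $T$ be a non-abelian simple group of even order in which the centralizer of every involution is abelian. Then $T\cong\PSL(2,2^f)$ for some $f\ge2$.
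\end{thm}

\begin{prop}\label{prop:simple}
Let $T$ be a non-abelian simple group such that $C_T(x)=C_T(y)$ whenever $x\in T$ and $1\ne y\in\langle x\rangle$. Then $T\cong\PSL(2,2^f)$ for some $f\ge2$.
\end{prop}

\begin{proof}
Let $t\in T$ be an involution. By Theorem~\ref{thm:suzuki}, it is enough to show that $C=C_T(t)$ is abelian. If $z\in C$ has odd prime order, then $z$ and $t$ are both powers of $zt$. Hence $C_T(z)=C_T(zt)=C$, and so $z\in Z(C)$.

Now take non-identity elements $x,y\in C$. Replacing them by powers of prime order does not change their centralizers, so it does not affect whether they commute. By the first paragraph, we may therefore assume that $x$ and $y$ are distinct involutions. Let $z\in\langle xy\rangle$ have prime order. If this order is odd, then $x$ centralizes $z$ because $z\in Z(C)$. If it is $2$, then $x$ centralizes $z$ because $x$ inverts $\langle xy\rangle$. Thus $x\in C_T(z)=C_T(xy)$, and $x$ commutes with $y$.
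\end{proof}

\section{Diagonal type}\label{sec:diag}

Throughout this section $G$ is primitive of diagonal type, with socle $T^k$. The points are the right cosets $[x_1,\dots,x_k]$ of the diagonal subgroup of $T^k$, and $T^k$ acts by right multiplication. Thus $[x_1,\dots,x_k]=[gx_1,\dots,gx_k]$ for all $g\in T$, and a point determines, and is determined by, the quotients $x_i^{-1}x_j$. The stabilizer $H$ of $[1,\dots,1]$ satisfies
$$\Inn(T)\le H\le\Aut(T)\times\Sym(k),$$
where $(a,\pi)$ applies $a$ to every entry and moves the entry in position $i$ to position $i\pi$. We have $G=T^k$ if and only if $H=\Inn(T)$.

\subsection{Two factors}

Let $k=2$. We identify $\Omega$ with $T$ by $[x_1,x_2]\mapsto x_1^{-1}x_2$. Then $\Aut(T)$ acts naturally, and the transposition $(1\,2)$ acts as the anti-automorphism $\iota\colon x\mapsto x^{-1}$. So $H=G_1$ and
$$\Inn(T)\le H\le\Aut(T)\times\langle\iota\rangle.$$
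We identify $\Inn(T)$ with $T$, so that $H_x\cap T=C_T(x)$ for every point $x$.

\begin{prop}\label{prop:two}
If $k=2$ and $G$ is IBIS, then $T\cong\PSL(2,2^f)$ for some $f\ge2$, and $G=T^2$.
\end{prop}

\begin{proof}
As $Z(T)=1$, Lemma~\ref{lem:power} applies. Intersecting its conclusion with $T$ gives the hypothesis of Proposition~\ref{prop:simple}. We may therefore take $T=\SL(2,q)$, with $q=2^f\ge4$.

Now $\Aut(T)=T\rtimes\langle\varphi\rangle$, where $\varphi$ squares the entries of a matrix. Hence $H=FT$, where $F=H\cap(\langle\varphi\rangle\times\langle\iota\rangle)$, and we must show that $F=1$. Let $\lambda$ generate $\mathbb F_q^\times$, and consider the points
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
d=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.$$
Since $u$ and $v$ are involutions with entries in $\mathbb F_2$, they are fixed by $F$. The centralizer $C_T(u)$ is the group $U$ of upper unitriangular matrices, and $C_U(v)=C_U(d)=1$. So, putting $K=H_u$, we have
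$$K=FU\qquad\text{and}\qquad K_v=F<K.$$

Suppose that $\theta g$ fixes $d$, where $\theta\in F$ and $g\in U$. The matrix $d^\theta$ is diagonal, and conjugation by $g$ does not change its diagonal entries. Hence $d^\theta=d$, and then $g\in C_U(d)=1$. This shows that $K_d\le K_v$. By Lemma~\ref{lem:exchange} equality holds, that is, $F$ fixes $d$.

An element $\varphi^i\iota^e$, with $0\le i<f$ and $e\in\{0,1\}$, fixes $d$ only if $2^f-1$ divides $2^i-(-1)^e$. This forces either $i=e=0$, or $f=2$ and $i=e=1$. So it remains to exclude the case $q=4$, $F=\langle\varphi\iota\rangle$.

In that case $T\cong\Alt(5)$, and every element of $H\setminus T$ has the form $x\mapsto(x^a)^{-1}$ with $a$ an odd permutation in $\Sym(5)$. Let $c\in T$ be a $5$-cycle. The permutations inverting $c$ are the five reflections of a pentagon, which are even. Hence $H_c=C_T(c)=\langle c\rangle$. As $|U|=4$, we get $1=K_c<K_v<K$, contrary to Lemma~\ref{lem:exchange}.
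\end{proof}

\begin{prop}\label{prop:example}
If $T=\PSL(2,2^f)$ with $f\ge2$, then $G=T^2$ is IBIS.
\end{prop}

\begin{proof}
A non-identity element $x$ of $T=\SL(2,2^f)$ is a non-scalar $2\times2$ matrix. Every matrix commuting with it is therefore a polynomial in $x$, so $C_T(x)$ is abelian. This is the only property of $T$ that we use. It implies that commuting non-identity elements have equal centralizers.

By transitivity, it suffices to consider irredundant bases beginning with the point $1$. Since $H=T$ and $C_T(x)\ne1$ for all $x$, such a base begins $(1,x,y)$, with $x,y\ne1$ and $C_T(x)\not\le C_T(y)$. If some $z\neq1$ centralized both $x$ and $y$, we would have $C_T(x)=C_T(z)=C_T(y)$. Hence $G_{1,x,y}=1$, and every irredundant base has length $3$.
\end{proof}

\subsection{At least three factors}

\begin{prop}\label{prop:three}
If $k\ge3$, then $G$ is not IBIS.
\end{prop}

\begin{proof}
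Choose non-commuting involutions $s,t\in T$, and put
$$\beta=[s,t,1,\dots,1],\qquad\gamma=[st,ts,1,\dots,1].$$
By Lemma~\ref{lem:exchange}, it suffices to prove that $H_\beta<H_\gamma<H$.

Write $(x_1,\dots,x_k)=(s,t,1,\dots,1)$, and let $(a,\pi)\in H_\beta$. Then
\begin{equation}\label{eq:quot}
(x_i^{-1}x_j)^a=x_{i\pi}^{-1}x_{j\pi}\qquad\text{for all }i,j.
\end{equation}
The quotient $x_i^{-1}x_j$ has order greater than $2$ exactly when $\{i,j\}=\{1,2\}$. So $\pi$ preserves $\{1,2\}$, and taking $i=3$ in \eqref{eq:quot} gives $x_j^a=x_{j\pi}$ for all $j$. Thus either $\pi$ fixes $1$ and $2$ and $a$ fixes $s$ and $t$, or $\pi$ interchanges $1$ and $2$ and $a$ interchanges $s$ and $t$. In both cases $(a,\pi)$ fixes $\gamma$. Hence $H_\beta\le H_\gamma$.

Finally, $s$ does not commute with $st=(ts)^{-1}$. So conjugation by $st$ fixes $\gamma$ and moves $\beta$, while conjugation by $s$ moves $\gamma$.
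\end{proof}

\section{Product type}

\begin{prop}\label{prop:product}
A primitive group $G$ of product type is not IBIS.
\end{prop}

\begin{proof}
We use the notation of Theorem~\ref{thm:ONS}(2). The group $S$ is not regular, and by Theorem~\ref{thm:frob} it is not a Frobenius group. So some $s\in S$ fixes two distinct points $a,b\in\Gamma$ and moves a point $c\in\Gamma$. Let $K$ be the pointwise stabilizer in $G$ of $(a,a,\dots,a)$ and $(b,a,\dots,a)$, and put
$$\beta=(c,c,a,\dots,a),\qquad\gamma=(c,a,a,\dots,a).$$
The two points defining $K$ differ only in the first position, so $K$ preserves that position. An element of $K_\beta$ therefore fixes the entry $c$ in the first position, and it fixes the tuple $(a,\dots,a)$ in the remaining positions. Hence $K_\beta\le K_\gamma$. Moreover,
$$(1,s,1,\dots,1)\in K_\gamma\setminus K_\beta\qquad\text{and}\qquad(s,1,1,\dots,1)\in K\setminus K_\gamma.$$
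Thus $K_\beta<K_\gamma<K$, and $G$ is not IBIS by Lemma~\ref{lem:exchange}.
\end{proof}

\section{Twisted wreath product type}

\begin{prop}\label{prop:twisted}
A primitive group $G$ of twisted wreath product type is not IBIS.
\end{prop}

\begin{proof}
Suppose that $G$ is IBIS. Identify $\Omega$ with the regular socle $N=T_1\times\dots\times T_k$, so that $H=G_1$ acts by conjugation. If $H$ fixed some $x\ne1$, then $H<H\langle x\rangle<G$, contrary to primitivity. So $H\neq1$ and Lemma~\ref{lem:power} applies.

Choose distinct primes $p$ and $r$ dividing $|T|$. Let $X$ be the set of elements of order $p$ in $T_1$, and let $Y$ be the set of elements of order $r$ in $T_2\times\dots\times T_k$. Any $x\in X$ and $y\in Y$ are both powers of $xy$, so $H_x=H_{xy}=H_y$. All the elements of $X\cup Y$ thus have the same stabilizer in $H$. Since $X\cup Y$ generates $N$, this stabilizer is trivial.

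Fix $x\in X$. For every $z\in N\setminus\{1\}$ we have $1=H_x\le H_z<H$, so $H_z=1$ by Lemma~\ref{lem:exchange}. Hence $G$ is a Frobenius group, contrary to Theorem~\ref{thm:frob}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:ONS} and Propositions~\ref{prop:product} and~\ref{prop:twisted}, a primitive IBIS group that is neither affine nor almost simple is of diagonal type. By Propositions~\ref{prop:two} and~\ref{prop:three}, a primitive IBIS group of diagonal type is $T^2$, where $T=\PSL(2,2^f)$ with $f\ge2$, and its degree is $|T|=2^f(2^{2f}-1)$. Conversely, each of these primitive groups is IBIS by Proposition~\ref{prop:example}. \qed

\end{document}
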